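\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}

\begin{document}

\title[The genus of quaternion algebras]{A short proof of the local-global
bound for the genus of quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field with a set of discrete valuations, and suppose that
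quaternion division algebras over the residue fields have trivial genus. A
theorem of Srimathy places the genus of a tame quaternion division algebra
over $K$ in a single coset of the kernel of the local-global map on the Brauer
group. We give a short proof, which compares reduced characteristic
polynomials modulo the square of a uniformizer. It rests on Hensel's lemma and
the norm criterion for quaternion algebras. It allows imperfect residue fields
of characteristic $2$, and $K$ itself may have any characteristic.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

To what extent is a quaternion division algebra $Q$ over a field $K$
determined by its subfields? The ambiguity is measured by the \emph{genus}
$gen^s([Q])$, the set of Brauer classes of division algebras with the same
separable maximal subfields as $Q$. The genus can have more than one element
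(\cite[\S2]{GS}). In characteristic $\neq 2$, it is trivial over the
transparent fields of Garibaldi and Saltman, which include global fields
(\cite{GS}), and its triviality passes from $K$ to $K(x)$
(\cite[Theorem A]{RR}). Bounds in terms of the unramified Brauer group are
given in \cite{CRR}, and recent results over formally real fields in
\cite{Tik}.

The main theorem of Srimathy's paper \cite{Sri} (Theorem 7.3 there, announced
as Theorem 3.6) bounds the genus by the group of \emph{locally trivial}
classes. It says that if $\operatorname{char} K\neq 2$, if $Q$ is tame at each
valuation in a set $V$, and if quaternion division algebras over the residue
fields have trivial genus, then every member of $gen^s([Q])$ agrees with $[Q]$
over $K_v$ for all $v\in V$. This is the basis of the applications in
\cite{Sri} to higher local fields and to function fields of curves.

The only earlier proof known to us is the one in \cite{Sri}. It passes to the
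completion by \cite[Corollary 2.4]{RR} and then applies a description of the
genus in prime degree (\cite[Theorem 6.6]{Sri}), obtained from the structure
theory of valued division algebras. For unramified algebras this uses the
embedding theorem for inertial lifts and the isomorphism between the inertial
Brauer group and the Brauer group of the residue field (see \cite{JW}). For
ramified algebras it uses the comparison of ramification characters in
\cite[Lemma 2.5]{CRR}, a characterization of nicely semiramified algebras, and
a theorem of Morandi implying that a totally ramified extension splits no
nontrivial unramified class.

Our proof uses none of these results. To a quaternion algebra over $K_v$ we
attach the set $\Phi$ of its integral reduced characteristic polynomials,
taken modulo $\pi^2$ for a uniformizer $\pi$. By continuity alone, $\Phi$ is
constant on a genus (\S\ref{sec:invariant}). We then read the algebra off from
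$\Phi$ (\S\ref{sec:local}). In the ramified case one congruence between norms
gives the isomorphism. In the unramified case reduction modulo $\pi$ gives the
subfields of the residue algebra. The two classical valuation-theoretic lemmas
that we need are proved in full in \S\ref{sec:cdvf}. The machinery of
\cite{Sri} also yields results in higher degree, which we do not treat.

Several ingredients come from earlier work. The plan of arguing at one
valuation at a time, with a ramified and an unramified case, is that of
\cite{Sri}. The closest arguments in technique are those of Garibaldi and
Saltman. They approximate characteristic polynomials in order to apply
Krasner's lemma, detect splitting by the diagonal subalgebra, and present two
algebras over a common unramified subfield (\cite[Lemmas 3.1 and 3.2, Example
4.2, proof of Proposition 4.1]{GS}). They use these devices to compare
ramification; the second order congruence used here identifies the ramified
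algebras themselves. The translation of subfields into values of the norm form
appears in \cite[\S4]{RR} and \cite{Tik}.

\section{Notation}

Algebras are central and finite dimensional. For an element $z$ of a
quaternion algebra we put
\[
f_z=X^2-\Trd(z)X+\Nrd(z),\qquad z^*=\Trd(z)-z.
\]
If $z$ is central, then $f_z$ has discriminant zero. Otherwise $f_z$ is the
minimal polynomial of $z$. We write $\Tr$ and $N$ for the trace and norm of a
quadratic field extension.

Throughout, $k$ is a field complete for a discrete valuation $v$ with
$v(k^\times)=\mathbb Z$, with valuation ring $\cO$ and uniformizer $\pi$. The
valuation ring of a finite extension $M/k$ is $\cO_M$. Bars denote residues
and residue fields. The extension $M/k$ is \emph{unramified} if $\ov M/\ov k$
is separable of degree $[M:k]$. In that case $v(M^\times)=\mathbb Z$, and
trace and norm commute with reduction. As in \cite[\S4.1]{Sri}, an algebra
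over $k$ is \emph{tame} if some unramified extension splits it. For a
quaternion algebra $A$ over $k$, split or not, we define
\[
\Phi(A)=\{\,f_z \bmod \pi^2 \mid z\in A,\ f_z\in\cO[X]\,\}
\ \subseteq\ (\cO/\pi^2\cO)[X].
\]

The letter $K$ denotes an arbitrary field and $V$ a set of discrete valuations
on it. For $v\in V$ we write $K_v$ for the completion and $Q_v=Q\otimes_KK_v$.
Finally,
\[
{}_2\Sha^{Br}(K,V)=\ker\Big({}_2Br(K)\longrightarrow\prod_{v\in V}{}_2Br(K_v)\Big).
\]

\section{Main Results}

The local statement is as follows.

\begin{thm}[Theorem \ref{thm:local}]
Assume that quaternion division algebras over $\ov k$ have trivial genus. If
$A$ and $B$ are quaternion algebras over $k$ with $A$ tame and
$\Phi(A)=\Phi(B)$, then $A\simeq B$.
\end{thm}

From it we obtain \cite[Theorem 7.3]{Sri}, with no condition on
$\operatorname{char}K$.

\begin{thm}[Theorem \ref{thm:main}]
Let $Q$ be a quaternion division algebra over $K$. Assume, for each $v\in V$,
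that $Q_v$ is tame and that quaternion division algebras over $\ov{K_v}$ have
trivial genus. Then
\[
gen^s([Q])\subseteq[Q]+{}_2\Sha^{Br}(K,V),
\]
and hence $|gen^s([Q])|\leq|{}_2\Sha^{Br}(K,V)|$.
\end{thm}

\section{Preliminaries}

\subsection{Quaternion algebras}\label{sec:quat}
We use the following textbook facts, valid in every characteristic (see
\cite[\S15.1 and Chapter 16]{Pie}). A quaternion algebra over a field $F$ is
either split or a division algebra. Let $L/F$ be a separable quadratic field
extension with nontrivial automorphism $\sigma$. The quaternion algebras
containing $L$ are the algebras
\[
(L,b)=L\oplus Lj,\qquad j^2=b\in F^\times,\qquad jx=\sigma(x)j\quad(x\in L).
\]
In $(L,b)$ we have
\begin{equation}\label{eqn:trdnrd}
\Trd(x+yj)=\Tr(x),\qquad \Nrd(x+yj)=N(x)-bN(y).
\end{equation}
The \emph{norm criterion} says that $(L,b)\simeq(L,c)$ if and only if
$c/b\in N(L^\times)$, and that $(L,b)$ is split if and only if
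$b\in N(L^\times)$.

\subsection{Complete discrete valued fields}\label{sec:cdvf}
By \emph{Hensel's lemma} we mean that, for $f\in\cO[X]$, each simple root of
$\ov f$ in $\ov k$ lifts to a root of $f$ in $\cO$
(\cite[Chapter II, \S4]{Ser}). The next two lemmas are well known; compare
\cite[Chapter V, \S2]{Ser} and \cite[Lemma 5.1]{JW}.

\begin{lemma}\label{lem:norm}
Let $L/k$ be an unramified quadratic extension.
\begin{enumerate}
\item If $u\in\cO^\times$ and $\ov u\in N(\ov L^\times)$, then
$u\in N(L^\times)$. In particular $1+\pi\cO\subseteq N(L^\times)$.
\item If $c\in k^\times\setminus N(L^\times)$, then for all $x,y\in L$,
\[
v\big(N(x)-cN(y)\big)=\min\{2v(x),\ v(c)+2v(y)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After dividing by a norm we may assume that $\ov u=1$. Since
$\ov L/\ov k$ is separable, some $\alpha\in\cO_L$ has unit trace. Modulo
$\pi$, the polynomial
$N(1+\alpha X)-u=(1-u)+\Tr(\alpha)X+N(\alpha)X^2$ has the simple root $0$.
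Hence it has a root in $\cO$.

(2) If the equality fails, then $x,y\neq0$ and $cN(y/x)\in1+\pi\cO$. By (1),
$c$ is then a norm.
\end{proof}

\begin{lemma}\label{lem:tame}
A tame quaternion division algebra $A$ over $k$ contains an element $\theta$
such that $f_\theta\in\cO[X]$ and $\ov{f_\theta}$ is separable.
\end{lemma}

\begin{proof}
Suppose that $\operatorname{char}\ov k\neq2$, and take a standard basis
$1,i,j,ij$ of $A$. As $\Nrd(ij)=\Nrd(i)\Nrd(j)$, one of $i,j,ij$ has reduced
norm of even value. Scaling it by a power of $\pi$ gives $\theta$ with
$f_\theta=X^2+u$ and $u\in\cO^\times$.

Suppose that $\operatorname{char}\ov k=2$. Let $M$ be a finite unramified
splitting field, with a $k$-basis $(\omega_r)$ lifting a basis of
$\ov M/\ov k$. By separability, $(\ov\omega_r^{\,2})$ is also a basis of
$\ov M/\ov k$. Some nonzero $\sum z_r\otimes\omega_r\in A\otimes_kM$ has
reduced norm zero, that is,
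\[
\sum_r\Nrd(z_r)\,\omega_r^2+\sum_{r<s}\Trd(z_rz_s^*)\,\omega_r\omega_s=0.
\]
Let $m=\min_r v(\Nrd(z_r))$, which is finite because $A$ is a division
algebra. The first sum has value exactly $m$, since the $\ov\omega_r^{\,2}$
are linearly independent. So some $t=\Trd(z_rz_s^*)$ has $v(t)\leq m$. Then
$\theta=z_rz_s^*/t$ has reduced trace $1$ and reduced norm
$\Nrd(z_r)\Nrd(z_s)/t^2\in\cO$. The derivative of $\ov{f_\theta}$ is $1$, so
$\ov{f_\theta}$ is separable.
\end{proof}

\subsection{An invariant of the genus}\label{sec:invariant}

\begin{lemma}\label{lem:phi}
Let $P$ and $Q$ be quaternion division algebras over $K$ with the same
separable quadratic subfields. Then $\Phi(P_v)=\Phi(Q_v)$ for every discrete
valuation $v$ of $K$.
\end{lemma}

\begin{proof}
Fix a member of $\Phi(P_v)$. The elements $z\in P_v$ that give rise to it form
a nonempty open set. The discriminant $\Trd(z)^2-4\Nrd(z)$ is a nonzero
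polynomial in the coordinates of $z$, so it is nonzero on a nonempty open
subset of this set. Since $P$ is dense in $P_v$, that subset contains some
$z\in P$. Now $K(z)$ is a separable quadratic subfield of $P$, so it embeds in
$Q$, and the image of $z$ has the same minimal polynomial $f_z$. Thus
$\Phi(P_v)\subseteq\Phi(Q_v)$, and symmetry gives equality.
\end{proof}

\section{Quaternion algebras over complete discrete valued fields}
\label{sec:local}

\begin{thm}\label{thm:local}
Assume that quaternion division algebras over $\ov k$ have trivial genus. If
$A$ and $B$ are quaternion algebras over $k$ with $A$ tame and
$\Phi(A)=\Phi(B)$, then $A\simeq B$.
\end{thm}

\begin{proof}
A quaternion algebra over $k$ is split if and only if its set $\Phi$ contains
$X^2-X$. Indeed, this is the polynomial of $\operatorname{diag}(1,0)$.
Conversely, if $f_z\equiv X^2-X$, then $f_z$ has distinct roots $r,s\in k$ by
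Hensel's lemma, and $z-r$, $z-s$ are nonzero with product zero. We may
therefore assume that $A$ and $B$ are both division algebras.

Take $\theta\in A$ as in Lemma \ref{lem:tame}. It is not central, so
$f_\theta$ is irreducible, and by Hensel's lemma so is $\ov{f_\theta}$. Hence
$L=k(\theta)$ is an unramified quadratic extension. Choose $\theta'\in B$ with
$f_{\theta'}\equiv f_\theta \pmod{\pi^2}$. Then $f_{\theta'}$ is irreducible
over $k$ and has a root in $L$, again by Hensel's lemma. So $L$ embeds in $B$
as well, and we can write
\[
A=(L,b),\qquad B=(L,c),\qquad b,c\notin N(L^\times).
\]
As $\pi^2$ is a norm, we may take $v(b),v(c)\in\{0,1\}$. The roles of $A$ and
$B$ are now symmetric, and we must show that $c/b$ is a norm.

\smallskip
\noindent\emph{Case 1: one of $b,c$ has value $1$, say $b$.} The element
$j\in A$ has $f_j=X^2-b$. Since $\Phi(A)=\Phi(B)$, there are $x,y\in L$ with
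\[
N(x)-cN(y)\equiv-b\pmod{\pi^2}.
\]
The left side has value $1$, so $v(x)>0$ by Lemma \ref{lem:norm}(2). Hence
$N(x)\in\pi^2\cO$, and $cN(y)/b\in1+\pi\cO$. By Lemma \ref{lem:norm}(1), $c/b$
is a norm.

\smallskip
\noindent\emph{Case 2: $b$ and $c$ are units.} By Lemma \ref{lem:norm}(1),
$\ov A=(\ov L,\ov b)$ and $\ov B=(\ov L,\ov c)$ are division algebras over
$\ov k$. Let $\zeta\in\ov A\setminus\ov k$, and lift it to
$z\in\cO_L\oplus\cO_Lj\subset A$. By \eqref{eqn:trdnrd}, $f_z$ is integral and
reduces to $f_\zeta$. Choose $x+yj\in B$ with
$f_{x+yj}\equiv f_z\pmod{\pi^2}$. Its reduced norm is integral, so
$x,y\in\cO_L$ by Lemma \ref{lem:norm}(2). By \eqref{eqn:trdnrd} again,
$\ov x+\ov yj\in\ov B$ is a root of the irreducible polynomial $f_\zeta$. Thus
$\ov k(\zeta)$ embeds in $\ov B$.

By symmetry, $\ov A$ and $\ov B$ have the same quadratic subfields. The
assumption on $\ov k$ gives $\ov A\simeq\ov B$, that is,
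$\ov c/\ov b\in N(\ov L^\times)$. By Lemma \ref{lem:norm}(1), $c/b$ is a norm.
\end{proof}

\begin{example}
The modulus $\pi^2$ cannot be lowered to $\pi$. Let $k=\mathbb R(\!(t)\!)$ and
$L=\mathbb C(\!(t)\!)$. The substitution $t\mapsto-t$ exchanges $(L,t)$ and
$(L,-t)$, so these algebras have the same integral polynomials $f_z$ modulo
$t$. They are not isomorphic, because $-1$ is not a sum of two squares in $k$.
\end{example}

\section{The genus of quaternion algebras}\label{sec:global}

\begin{thm}\label{thm:main}
Let $Q$ be a quaternion division algebra over $K$. Assume, for each $v\in V$,
that $Q_v$ is tame and that quaternion division algebras over $\ov{K_v}$ have
trivial genus. Then
\[
gen^s([Q])\subseteq[Q]+{}_2\Sha^{Br}(K,V),
\]
and hence $|gen^s([Q])|\leq|{}_2\Sha^{Br}(K,V)|$.
\end{thm}

\begin{proof}
Let $P$ be a division algebra with $[P]\in gen^s([Q])$. It has a quadratic
maximal subfield, so it is a quaternion algebra and $[P]-[Q]\in{}_2Br(K)$. For
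each $v\in V$, Lemma \ref{lem:phi} gives $\Phi(Q_v)=\Phi(P_v)$, and Theorem
\ref{thm:local} gives $Q_v\simeq P_v$. Therefore
$[P]-[Q]\in{}_2\Sha^{Br}(K,V)$.
\end{proof}

Taking $K=k$ and $V=\{v\}$, we recover the statement about the genus in
\cite[Corollary 6.7]{Sri}.

\begin{cor}\label{cor:complete}
If quaternion division algebras over $\ov k$ have trivial genus, then so do
tame quaternion division algebras over $k$.
\end{cor}

\begin{remark}
When $\operatorname{char}k=2$, the proof of Corollary \ref{cor:complete} in
\cite{Sri} needs a totally ramified \emph{separable} maximal subfield, which is
constructed in \cite[Appendix B]{Sri}. Here the inseparable element $j$ serves
just as well, because Lemma \ref{lem:phi} covers the polynomials of
inseparable elements too.
\end{remark}

\begin{remark}
The assumption on the residue fields enters only in Case 2 of Theorem
\ref{thm:local}. So in Theorem \ref{thm:main} it is needed only at those $v$
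where $Q_v$ is an unramified division algebra, and there only for the residue
algebra of $Q_v$. This refinement can also be read from
\cite[Theorem 6.6]{Sri}.
\end{remark}

\end{document}
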